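# Secretary Recommendation without the Revelation Principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the secretary recommendation problem of Hahn, Hoefer and Smorodinsky, a sender inspects $n$ candidates in random order and advises a receiver, who does the hiring and has different preferences. When past candidates are disclosed, persuasive mechanisms secure only a $\Theta(1/n)$ fraction of the sender's benchmark. We show that this collapse comes from the restriction to persuasive recommendations. With general signals and a best-responding receiver, the sender can secure a constant fraction. This holds for any number of positions, any disclosure of past candidates, and any tie-breaking by the receiver.

For a single position we also determine how far the revelation principle fails. With $q\ge 3$ signals per round, the optimal ratio is $\Theta(\min\{1,q/\log n\})$.

## 1 Introduction

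A secretary algorithm both evaluates candidates and hires them. Hahn, Hoefer and Smorodinsky [7] give these tasks to two agents. A *sender* sees each candidate on arrival and sends a signal according to a mechanism to which she has committed. A *receiver* then decides whether to hire. The basic question is how much of her power of persuasion the sender loses by not knowing the candidates in advance.

The answer in [7] is a constant factor, with one exception. Suppose the receiver maximizes expected value and learns the values of rejected candidates. Then no *persuasive* mechanism, that is, no mechanism whose recommendations are obeyed on every instance, guarantees more than a $2/n$ fraction of the benchmark. Up to a constant, this is the performance of a sender who says nothing.

The restriction to persuasive mechanisms is justified there by the revelation principle. That argument replaces each signal by the action it induces. Here, however, the induced action depends on candidates whom the sender has not yet seen, so she cannot make the replacement.

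We show that the restriction accounts for the entire gap. The sender can speak in a way that lets the receiver's knowledge of the candidates substitute for her own. As a result, *online arrival and disclosure together cost only a constant factor*. The same is true when many positions have to be filled.

### 1.1 Related Literature

The secretary problem goes back to Dynkin [4] and others; Kleinberg [10] studied multiple hires. We use two standard tools from this area: comparing candidates with a random sample, and selecting by value density as in the knapsack secretary problem [1]. Our main difficulty also appears in random-sampling auctions [5], where a single outlier cannot be learned from a sample and is therefore left out of the benchmark. Our benchmark retains such outliers.

Bayesian persuasion is due to Kamenica and Gentzkow [9], and Dughmi and Xu [3] began its algorithmic study. The work closest to ours is [7], from which we take the model and the benchmark. Our hard instances are a multi-scale version of theirs. The companion paper [8] treats known independent distributions, including combinatorial settings. Work on learning an unknown prior [12, 15] gives regret bounds under regularity assumptions. We make no assumption on the distribution or range of the values.

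It is known that a single recommendation need not suffice when the receiver has private information [6, 11], when the prior is only partly known [13], or when she responds approximately [14]. Babichenko et al. [2] use a continuum of signals to hedge against an unknown receiver utility. They show that a multiplicative guarantee must then lose a logarithmic factor. We avoid such a loss because the candidate that determines the unknown scale reveals it to the sender on arrival, so its signal can depend on that scale.

### 1.2 Model

There is a set $N$ of $n$ candidates. Candidate $i$ has value $\rho_i\ge0$ for the receiver $\mathcal R$ and $\xi_i\ge0$ for the sender $\mathcal S$. As in [7], the $\rho_i$ are distinct and so are the $\xi_i$. The receiver knows the set of value pairs. The sender knows only $n$ and the number $k$ of positions.

First $\mathcal S$ commits to a mechanism. She may draw it at random, and the draw is public. The candidates then arrive in uniform random order. In each round, $\mathcal S$ sees the current candidate and sends a signal, $\mathcal R$ publicly and irrevocably hires or rejects, and the candidate is *disclosed* to $\mathcal R$.

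The receiver must fill all $k$ positions, and utilities are additive. She plays a best response, with ties broken arbitrarily. For $k=1$ we also consider an *ordinal* sender, who maximizes the probability that her best candidate is hired.

With $\mu=\frac1n\sum_i\rho_i$, the benchmark is
$$\mathrm{OPT}=\max\Big\{\sum_i x_i\xi_i \;:\; x\in[0,1]^N,\ \sum_i x_i=k,\ \sum_i x_i\rho_i\ge k\mu\Big\}.\tag{1}$$
For an ordinal sender, the objective is the coordinate of her best candidate. The receiver can always secure $k\mu$, so $\mathrm{OPT}$ bounds every mechanism, even one that knows the future. For $k=1$ it is the benchmark of [7]. A mechanism has *ratio* $c$ if it earns at least $c\cdot\mathrm{OPT}$ in expectation on every instance, against every best response.

### 1.3 Results and Techniques

**Theorem 1.1.** *There is an absolute constant $c>0$ such that, for all $n$ and $k$, some mechanism has ratio $c$.*

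The theorem also holds with partial or no disclosure, because $\mathcal S$ can append the previous candidate to her next signal.

**Theorem 1.2.** *Let $k=1$ and $q\ge3$. With disclosure, the best ratio of a mechanism with $q$ signals per round is $\Theta(\min\{1,q/\log n\})$, for both cardinal and ordinal senders.*

| Scenario with disclosure | Optimal ratio |
|---|---|
| One position, persuasive mechanisms | $\Theta(1/n)$ [7] |
| One position, $q\ge3$ signals | $\Theta(\min\{1,q/\log n\})$ |
| Any number of positions, general signals | $\Theta(1)$ |

Two qualifications apply. First, our constant is very small, and we have not optimized it. Second, we use the receiver's knowledge of the value pairs, which is part of the formal model of [7]. A persuasive mechanism also works for a less informed receiver, and we make no such claim for ours.

**One position.** Suppose the sender's favorite $a$ is worse than a typical candidate by $D$ for the receiver, and some candidate $b$ is better by $\Delta$. To get $a$ hired, the sender must pool it with $b$. Under disclosure this works only while $b$ is still to come, and then she does not know $\Delta$.

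Let each of the two candidates send a number drawn uniformly between $0$ and its own distance from the typical value. A number below $\min\{D,\Delta\}$ is sent with densities $1/D$ and $1/\Delta$, so the receiver's loss and profit cancel. Candidate $a$ sends such a number with probability $\min\{1,\Delta/D\}$, which is the right order of magnitude.

Two obstacles remain. The sender's best target depends on $\Delta$, and the receiver might hire an inferior target first. We prevent this by a threat: $b$ reveals itself to a patient receiver, but only until the right target for its own scale has passed. Also, the receiver's willingness to hire may stem from one very bad candidate whom she wants to avoid. In that case the bad candidate spoils the signals that belong to the wrong scale.

**Multiple positions.** With many positions, the receiver can report the unknown scale through the *timing* of one hire. The outlier that determines the scale checks the report when it arrives.

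### 1.4 Overview

Section 2 describes the receiver's incentives. Section 3 treats one position and proves Theorem 1.2. Section 4 treats multiple positions and proves Theorem 1.1. Logarithms are binary. We assume that $n$ exceeds an absolute constant, since otherwise silence is good enough.

## 2 Best Responses

Consider a round with remaining set $R$, including the current candidate, and let $r=|R|\ge 2$. Let $x_i(\sigma)$ be the probability of signal $\sigma$, given the public history, if $i$ arrives now. Write $\bar\rho(R)$ for the mean of $\rho$ on $R$, and put
$$X(\sigma)=\sum_{i\in R}x_i(\sigma),\qquad \Gamma(\sigma)=\sum_{i\in R}x_i(\sigma)\big(\rho_i-\bar\rho(R)\big).$$
Note that $\sum_\sigma\Gamma(\sigma)=0$.

The *gain* of hiring $i$ is $\rho_i-\bar\rho(R\setminus\{i\})=\frac r{r-1}(\rho_i-\bar\rho(R))$. In the last round the gain is $0$. Hiring on $\sigma$ has conditional expected gain $\frac r{r-1}\Gamma(\sigma)/X(\sigma)$, and it contributes $\Gamma(\sigma)/(r-1)$ to the expected gain of the round.

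**Lemma 2.1.** *Suppose $k'$ positions are open at the start of a round. Under any strategy, the receiver's expected future utility is $k'\bar\rho(R)$ plus the expected total gain of her future hires.*

*Proof.* Consider the utility collected so far plus $k'\bar\rho(R)$. In one round, this quantity changes by the gain of the hire, if there is one, plus $k'(\bar\rho(R\setminus\{i\})-\bar\rho(R))$. The second term has mean zero. In the last round the quantity equals the final utility. ∎

Thus $\mathcal R$ maximizes her expected gain. A mechanism is *silent* when it sends the default signal NOT for every candidate. We use three consequences of the lemma.

- The receiver can always secure future gain $0$. If the mechanism is silent from now on, she gets exactly $0$.
- The *Silent mechanism*, which is always silent, gets each candidate hired with probability $k/n$. To see this, apply the lemma to an indicator in place of $\rho$.
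- Suppose an unforced hire on $\sigma$ would end the process or silence the mechanism. The receiver does not make it if $\Gamma(\sigma)<0$. Nor does she if $\Gamma(\sigma)=0$ and waiting can lead to a signal with $\Gamma>0$.

Our mechanisms begin with silent sampling rounds, and a hire in these rounds silences them for good. On each event that we analyze, waiting can lead to a signal with $\Gamma>0$. So $\mathcal R$ does not hire during sampling on these events.

We use two kinds of public randomness. First, $\mathcal S$ draws $n$ independent uniform *times* in $[0,1]$ and assigns them to the rounds in increasing order. The candidates then have independent uniform times. An event that consistently prescribes time intervals for a bounded number of candidates has probability $\Omega(1)$. This remains true after removing events of probability $o(1)$.

Second, she draws independent uniform $U,U'\in[0,1]$. She colors an integer $j$ with $\chi(j)=1$ if the fractional part of $Uj+U'$ is below $1/2$, and with $\chi(j)=0$ otherwise. The colors are uniform and pairwise independent.

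The *window* consists of the $\lfloor n/5\rfloor$ rounds after time $1/2$. All our mechanisms are silent outside the window. They are entirely silent if fewer than $2$ or more than $0.6n$ candidates precede it. Thus $r-1\ge n/5$ in every informative round. A candidate is *late* if its time is at least $3/4$. Throughout, $L=\lceil\log n\rceil+1$.

## 3 One Position

We describe four mechanisms, called Record, Estimate, Sponsor and Veto. The sender picks uniformly among these and Silent.

**Theorem 3.1.** *For $k=1$, this mechanism uses $O(\log n)$ signals and has ratio $\Omega(1)$, for both cardinal and ordinal senders.*

### 3.1 Scales and Records

The *sample* $S$ consists of the candidates with time below $1/2$. Put
$$\hat\rho=\max_{i\in S}\rho_i,\qquad h_i=\max\{\hat\rho-\rho_i,0\},\qquad \pi_j(i)=\min\{1,2^j/h_i\}\quad(j\in\mathbb Z),$$
with $\pi_j(i)=1$ if $h_i=0$.

For a cardinal sender, the order $\succ_j$ ranks candidates by $\xi_i\pi_j(i)$, breaking ties by $\xi_i$. For an ordinal sender it ranks them by $\xi_i$. The order $\succ_\infty$ ranks by $\xi_i$ in both cases. The definitions give
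$$h_i\le2^j,\quad j\le j',\quad i\succ_{j'}i'\qquad\Longrightarrow\qquad i\succ_j i'.\tag{2}$$
An unsampled candidate is a *record at scale $j$* if it beats all of $S$ in $\succ_j$.

Let $b,b'$ be the receiver's two best candidates and $w$ her worst. Put $\delta=\rho_b-\mu$ and $\Delta=\rho_b-\rho_{b'}$. In each part of the analysis we fix a *reference*, either $b$ or $b'$, and work on an event on which it attains $\hat\rho$. The numbers $h_i$ and the orders are then deterministic.

**Lemma 3.2.** *Fix a reference and an integer $\kappa$ with $2^\kappa=\Omega(\delta)$. Let the target $a$ be the first candidate of $N$ in $\succ_\kappa$. A mechanism that gets $a$ hired with probability $\Omega(\pi_\kappa(a))$ earns $\Omega(\mathrm{OPT})$.*

*Proof.* Every feasible $x$ in (1) satisfies $\sum_i x_ih_i\le\sum_i x_i(\rho_b-\rho_i)\le\delta$. For a cardinal sender, $\xi_i\le\xi_a\pi_\kappa(a)(1+h_i/2^\kappa)$ for all $i$. Hence $\mathrm{OPT}\le(1+\delta/2^\kappa)\,\xi_a\pi_\kappa(a)$. For an ordinal sender, $x_a\le\min\{1,\delta/h_a\}\le(1+\delta/2^\kappa)\pi_\kappa(a)$. ∎

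Define weights $W_b=(n-1)\Delta$ and $W_i=\rho_{b'}-\rho_i$ for $i\ne b$. They sum to $n\delta$. In this section $\eta=10^{-4}$ and $\varepsilon=10^{-2}$. A candidate is *dominant* if its weight is at least $(1-\eta)n\delta$. Only $b$ or $w$ can be dominant, which leaves three cases.

### 3.2 No Dominant Candidate

The first two mechanisms send at most one signal FLAG and are silent afterwards. In a round with $\Gamma(\mathrm{FLAG})>0$, the receiver therefore hires if and only if she sees FLAG.

The *Record mechanism* flags the first candidate with $\rho_i>\hat\rho$.

**Lemma 3.3.** *The Record mechanism gets each of $b$ and $b'$ hired with probability $\Omega(1)$.*

*Proof.* Suppose the receiver's third-best candidate is sampled, the desired one has time in $[0.5,0.6)$, and the other is late. With probability $1-o(1)$, all times in $[0.5,0.6)$ lie in the window. Until the desired candidate arrives, $\Gamma(\mathrm{FLAG})=\rho_b+\rho_{b'}-2\bar\rho(R)>0$. ∎

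From now on we may assume that the target is neither $b$ nor $b'$.

The *Estimate mechanism* computes $\hat\jmath=\lfloor\log(\frac1n\sum_{i\in S}h_i)\rfloor$ and publicly guesses $j$ uniformly from $\{\hat\jmath-20,\dots,\hat\jmath\}$. It flags a candidate with $\rho_i>\hat\rho$ with probability $1$. It flags any other record at scale $j$ with probability $\pi_j(i)$.

**Lemma 3.4.** *If no candidate is dominant, then Silent, Record or Estimate earns $\Omega(\mathrm{OPT})$.*

*Proof.* Take reference $b'$ and $\kappa=\lfloor\log(\eta\delta/64)\rfloor$. If $h_a>\eta n\delta/2$, then $\pi_\kappa(a)\le1/n$ and Silent suffices. So assume $W_a=h_a\le\eta n\delta/2$. Then $N\setminus\{a,b\}$ has weight more than $\eta n\delta/2$.

Let $a'$ be the first candidate of $N\setminus\{a,b\}$ in $\succ_\kappa$. Let $G_1$ be an inclusion-minimal subset of $N\setminus\{a,b\}$ that contains $a'$ and $b'$ and has weight at least $\eta n\delta/4$. Since no candidate is dominant, its weight is at most $(\eta/4+1-\eta)n\delta$. Hence $G_2=N\setminus(G_1\cup\{a\})$ has weight at least $\eta n\delta/4$.

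Consider the following event:

- $a'$ and $b'$ are sampled, and so is at least half of the remaining weight of $G_1$;
- $b$ is late, and so is at least a quarter of the remaining weight of $G_2$;
- $a$ has time in $[0.5,0.6)$ and arrives in the window.

By symmetry among the halves and among the quarters of $[0,1]$, and by independence, this event has probability $\Omega(1)$. On it, $\frac1n\sum_S h_i\in[\eta\delta/8,\delta]$, so the guess equals $\kappa$ with probability $1/21$.

In that case only $a$ and $b$ can be flagged. In every window round up to the arrival of $a$, we have $W(R)\ge\eta n\delta/16$. Since $\bar\rho(R)=\hat\rho+\Delta/r-\frac1r\sum_Rh_i$,
$$\Gamma(\mathrm{FLAG})\ \ge\ \Delta\Big(1-\frac2r\Big)+\frac1r\sum_{i\in R}h_i-2^\kappa\ \ge\ \frac{W(R)}{2n}-2^\kappa\ >\ 0 .$$
So $\mathcal R$ waits for $a$ and hires it with probability $\pi_\kappa(a)$. ∎

### 3.3 A Dominant Best Candidate

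The other two mechanisms use $L$ *scale labels* $[j]$, where $[j]=[j']$ whenever $j\equiv j'\pmod L$. Let
$$H=\max_{i\in S}h_i,\qquad j_1=\lceil\log H\rceil,\qquad j_0=j_1-L+1,$$
so that $2^{j_0}<2H/n$. Let $\ell(i)$ be the least $j\ge j_0$ with $h_i\le2^j$.

A candidate $i$ *makes offers* as follows. For each $j$ with $\max\{j_0,\ell(i)-L+1\}\le j\le\ell(i)$ at which it is a record, it sends $[j]$ with probability $\varepsilon\pi_j(i)$. These probabilities sum to at most $3\varepsilon$. A candidate with $h_i\le H$ makes offers only at scales in $\{j_0,\dots,j_1\}$, which is a complete residue system modulo $L$. Unassigned probability always goes to NOT.

> **Sponsor mechanism.** Let $i$ arrive in the window.
> 1. If $\rho_i<\hat\rho$, then $i$ makes offers.
> 2. Otherwise let $\kappa(i)=\lceil\log(\rho_i-\hat\rho)\rceil$. If a record at scale $\kappa(i)$ has arrived earlier in the window, send NOT.
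> 3. If no such record has arrived, send $[j]$ with probability $2^{j-\kappa(i)}/4$ for each $\kappa(i)-L<j\le\kappa(i)$. Send a special signal $\star$ with the remaining probability, which is at least $1/2$.

Call the first $\lfloor n/10\rfloor$ window rounds *early*. Our analysis will designate certain histories as *live*, including the history at the start of the window. Suppose that in each early live round, $a$ is hired with probability at least $p/r$, and the next round is live with probability at least $1-K/r$ for a constant $K$. Then $a$ is hired with probability at least
$$\sum_{t=0}^{\lfloor n/10\rfloor-1}\frac pn\Big(1-\frac{5K}n\Big)^t=\Omega(p).\tag{3}$$

**Lemma 3.5.** *If $b$ is dominant, then Record or Sponsor earns $\Omega(\mathrm{OPT})$.*

*Proof.* Take reference $b'$ and $\kappa=\lceil\log\Delta\rceil$. Dominance gives $\delta\le2\Delta$ and $\sum_ih_i\le2\eta n\Delta$.

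We condition on a sample of the following kind. Candidates $a$ and $b$ are unsampled. Candidate $b'$ and the receiver's worst candidate in $N\setminus\{a\}$ are sampled. This fixes $H$ and $j_0$, and it gives $j_0<\kappa$ and $\ell(a)\le\kappa+L-1$. Put $j^*=\min\{\kappa,\ell(a)\}$, and let $\lambda\in\{j_0,\dots,j_1\}$ be congruent to $j^*$. We also require that the first candidates of $N\setminus\{a,b\}$ in $\succ_\kappa$ and in $\succ_\lambda$ are sampled. This event has probability $\Omega(1)$.

By (2), $a$ is a record at scale $j^*$. It sends $[j^*]$ with probability $p=\varepsilon\pi_{j^*}(a)=\varepsilon\pi_\kappa(a)$, and only $a$ and $b$ send this label. Apart from $b$, the only record at scale $\kappa$ is $a$. So $b$ reaches step 3 exactly when it precedes $a$.

A history is live if $a$ and $b$ remain and nobody has been hired. We measure the receiver's utility relative to $\hat\rho$. Thus $b$ is worth $\Delta$, and any other $i$ is worth $-h_i$.

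*Step 1: after $a$ has left, $b$ is hard to find.* In this situation $b$ always sends NOT, and everyone else sends NOT with probability at least $1/2$. Let $f(r)$ be the largest probability of hiring $b$ when it is among $r$ remaining candidates. Distinguishing whether $\mathcal R$ hires on NOT gives
$$f(r)\le\max\Big\{\frac{r-1}r f(r-1),\ \frac1r+\frac{r-1}{2r}f(r-1)\Big\}.$$
Since $f(1)=1$, induction yields $f(r)\le2/r$.

*Step 2: in a live window round, $\mathcal R$ hires on $[j^*]$.* Let $\beta$ be the probability that $b$ sends this label. It does so at a scale $j\ge j^*$ with $j>\kappa-L$. Hence $\beta\Delta>2^{j^*}/8$ and $\beta>1/(8n)$.

Up to a common normalization, hiring is worth $\beta\Delta-ph_a$. Rejecting is worth at most $p\cdot2\Delta/(r-1)$, by Step 1 and because nothing positive remains if $b$ is rejected. Hiring is strictly better, since
$$ph_a+\frac{2p\Delta}{r-1}\ \le\ \varepsilon2^{j^*}+\frac{10\varepsilon\Delta}n\ \le\ 88\,\varepsilon\beta\Delta\ <\ \beta\Delta.$$

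*Step 3: $\mathcal R$ rarely hires anyone else in an early live round.* After a rejection she could hire on $\star$, and otherwise take the last candidate. The last candidate has expected $h$-value at most $2\eta n\Delta/(r-1)\le\Delta/100$.

If the rejected candidate is neither $a$ nor $b$, she sees $\star$ with probability at least $1/50$. Indeed, $b$ arrives in the next $\lfloor n/10\rfloor$ rounds with probability at least $1/10-o(1)$. Given this, it precedes $a$ with probability at least $1/2$. It then sends $\star$ with probability at least $1/2$.

For any signal $\sigma$, including NOT, let $P(\sigma)=\sum_{i\in R\setminus\{a,b\}}x_i(\sigma)$. The receiver hires on $\sigma$ only if
$$x_b(\sigma)\Delta\ \ge\ P(\sigma)\frac\Delta{50}-\big(P(\sigma)+x_a(\sigma)+x_b(\sigma)\big)\frac\Delta{100}.$$
This says that $P(\sigma)\le101\,x_b(\sigma)+x_a(\sigma)$. Summing over the signals on which she hires, she takes a candidate outside $\{a,b\}$ with probability at most $102/r$. So (3) applies with $K=104$, and Lemma 3.2 finishes the proof. ∎

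### 3.4 A Dominant Worst Candidate

If $i$ is a record at scale $\ell(i)$, its *reach* $e(i)$ is the supremum of the scales $j\ge\ell(i)$ at which it is a record. By (2), it is then a record at every scale from $\ell(i)$ to $e(i)$. At scales $j\ge\max\{\ell(i),j_1\}$, being a record depends only on $\xi$. Hence $e(i)\in\{j_0,\dots,j_1-1,\infty\}$. We introduce $L$ *reach labels* $\langle e\rangle$.

> **Veto mechanism.** Let $i$ arrive in the window. Call $i$ a *vetoer* if $h_i>H$ and $\chi(\lceil\log h_i\rceil)=1$.
> 1. A non-vetoer makes offers. In addition, it sends each scale label with probability $\varepsilon/n$. If it has a reach, it sends $\langle e(i)\rangle$ with probability $\varepsilon$.
> 2. A vetoer computes $\kappa(i)=\lfloor\log(h_i/n)\rfloor-2$. It *spares* the label $[\kappa(i)]$ and all labels $\langle e\rangle$ with $e\ge\kappa(i)$. It sends each other label with probability $n^{-1/2}$.
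> 3. Once a vetoer has arrived, the mechanism is silent in all later rounds.

**Lemma 3.6.** *If $w$ is dominant, then Silent, Record or Veto earns $\Omega(\mathrm{OPT})$.*

*Proof.* Take reference $b$. Put $d=h_w/n\ge(1-\eta)\delta$ and $\kappa=\lfloor\log d\rfloor-2$. Then
$$d/8<2^\kappa\le d/4,\qquad \sum_{i\ne w}h_i\le2\eta nd.$$
If $a=w$, then $\pi_\kappa(a)\le1/n$ and Silent suffices. So assume $a\ne w$.

*The good event.* Candidates $a$ and $w$ are unsampled, with $\chi(\lceil\log h_w\rceil)=1$ and $\chi(\lceil\log h_a\rceil)=0$. The two arguments of $\chi$ differ because $h_a\le 2\eta h_w$. Candidate $b$ and the receiver's worst candidate in $N\setminus\{a,w\}$ are sampled. Then $w$ is the only vetoer, $H$ is fixed, $j_0<\kappa$, and $\ell(a)\le\kappa+L-1$.

We also require the first candidate of $N\setminus\{a,w\}$ in $\succ_j$ to be sampled for each of the following $j$:

- $j=\kappa,\dots,\kappa+7$;
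- the $j\in\{j_0,\dots,j_1\}$ that is congruent to $\kappa$;
- if $h_a\le2^\kappa$, also $j=e^*$ and $j=e^*+1$. Here $e^*\ge\kappa$ is the supremum of the scales at which $a$ is first in $N\setminus\{w\}$, and $\infty+1=\infty$.

Finally, we require at most $\log^2n$ records at each scale in $\{j_0,\dots,j_1\}$. This fails with probability $O(L\,2^{-\log^2n})=o(1)$. So the good event has probability $\Omega(1)$, and we condition on a sample in it.

Consider a window round in which $w$ remains. Let $D=\frac1r\sum_Rh_i$. Then $d\le D\le6d$ and $\Gamma(\sigma)=\sum_ix_i(\sigma)(D-h_i)$.

*Step 1: at most two labels have $\Gamma\ge0$.* Every label has $X\le\log^2n+3$. So a label that is not spared has $\Gamma\le6d(\log^2n+3)-\sqrt n\,d<0$.

Suppose some $i\neq a$ sends a spared reach label. Then $i$ is a record at scale $\max\{\ell(i),\kappa\}$. By the good event this scale exceeds $\kappa+7$, so $h_i>2^{\kappa+7}>2D$. All senders of a spared reach label use the same probability, so the label has $\Gamma<0$ whether or not $a$ also sends it.

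This leaves $[\kappa]$ and a reach label sent by $a$ alone. Only $a$ makes an offer on $[\kappa]$. So the two labels have total mass $X$ at most $3\varepsilon$.

*Step 2: NOT is worth little.* A non-vetoer sends a label with probability at most $5\varepsilon$. Hence
$$\Gamma(\mathrm{NOT})=\sum_{i\in R}\big(1-x_i(\mathrm{NOT})\big)(h_i-D)\le10\varepsilon\eta nd+2L\sqrt n\,d.$$
Since $X(\mathrm{NOT})\ge0.9r$, hiring on NOT has conditional gain at most $\varepsilon d/150$.

Any hire in the window gains at most $6d$. One of the two labels from Step 1 appears during the window with probability at most $3\varepsilon$. The mechanism is silent after $w$ leaves. So the receiver's optimal future gain, at the start of any round after the sample, is at most $18\varepsilon d+\varepsilon d/150<d/5$.

*Step 3: $\mathcal R$ hires on the target label.* A history is live if $a$ and $w$ remain and nobody has been hired.

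If $h_a>2^\kappa$, the target label is $[\kappa]$. Candidate $a$ sends it with probability at least $\varepsilon\pi_\kappa(a)$. Its mass is $X\le2\varepsilon$, and
$$\Gamma([\kappa])\ \ge\ \frac\varepsilon n\sum_{i\in R\setminus\{w\}}(D-h_i)-\varepsilon2^\kappa\ =\ \frac\varepsilon n(h_w-D)-\varepsilon2^\kappa\ \ge\ \tfrac23\varepsilon d .$$

If $h_a\le2^\kappa$, the target label is $\langle e^*\rangle$. By (2) and the good event, $e(a)=e^*$ and nobody else sends this label. So $X=\varepsilon$ and $\Gamma=\varepsilon(D-h_a)\ge\frac23\varepsilon d$.

In both cases the conditional gain is at least $d/3>d/5$, so $\mathcal R$ hires.

*Step 4: $\mathcal R$ does not hire on NOT in an early live round.* Given NOT, the current candidate is $a$ or $w$ with probability $O(1/n)$. Otherwise she could wait for the target label during the next $\lfloor n/40\rfloor$ rounds, as long as $a$ and $w$ remain.

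By a union bound, each of these rounds is reached with probability at least $1-\frac n{40}\cdot\frac{5(2+\varepsilon)}n\ge0.74$. It then contributes a gain of at least $\frac23\varepsilon d/n$. Waiting is therefore worth more than $\varepsilon d/100$, which exceeds the bound of Step 2.

So (3) applies with $p=\varepsilon\pi_\kappa(a)$ and $K=3$. ∎

*Proof of Theorem 3.1.* Lemmas 3.4, 3.5 and 3.6 cover all instances. Each mechanism is chosen with probability $1/5$ and uses at most $2L+1$ signals. ∎

### 3.5 The Number of Signals

*Proof of Theorem 1.2.* For achievability, modify Sponsor and Veto to keep only a public, uniformly random set of $q-2$ labels, or all labels if there are fewer. A dropped label becomes $\star$ in step 3 of Sponsor, and NOT everywhere else. The proofs above remain valid whenever the single label used to get $a$ hired is kept. This happens with probability $\Omega(\min\{1,q/\log n\})$.

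For the impossibility, let $M=\lfloor\frac12\log n\rfloor$ and define instances $I_1,\dots,I_M$. All contain a candidate $a$ with $(\rho,\xi)=(0,1)$ and the same $n-2$ *fillers*. The fillers have distinct values $\rho\in[1-n^{-2},1]$ and $\xi\in(0,n^{-2}]$. Instance $I_m$ also contains $b$ with values $(1+2^{-m},0)$. Here $\mu\le1$, and a lottery between $a$ and $b$ shows that $\mathrm{OPT}(I_m)\ge2^{-m-1}$.

Fix the public randomness of the mechanism. While $a$ remains, $\bar\rho(R)\ge1-2/r$. In $I_m$, a hire on $\sigma$ before the last round requires $\Gamma(\sigma)\ge0$, and thus
$$x_a(\sigma)\le2^{-m}x_b(\sigma)+2X(\sigma)/r,$$
where $x_b=0$ if $b$ has left. So either $x_a(\sigma)\le4X(\sigma)/r$, or $b$ remains and $x_a(\sigma)\le2^{1-m}$.

A hire of the first kind picks $a$ with conditional probability at most $4/r$. Such hires, together with all hires in the last $\sqrt n$ rounds, pick $a$ with probability at most $5/\sqrt n$.

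Let $P_m$ be the probability of picking $a$ by a hire of the second kind. Such a hire follows a public history $g$ in which only fillers have arrived. Neither $x_a(\sigma\mid g)$ nor the probability $\Pr[g]$ of this history against a receiver who never hires depends on $m$. Therefore
$$\sum_m2^mP_m\ \le\ \sum_g\frac{\Pr[g]}{r(g)}\sum_\sigma\sum_m2^m\,x_a(\sigma\mid g)\,\mathbf 1\big[x_a(\sigma\mid g)\le2^{1-m}\big]\ \le\ \frac12\cdot4q .$$
Here the innermost sum is geometric and at most $4$, and $\sum_g\Pr[g]/r(g)=\Pr[a\text{ precedes }b]=1/2$.

The sender's utility $V_m$ in $I_m$ is at most $P_m+5/\sqrt n+n^{-2}$. Hence $\sum_mV_m/\mathrm{OPT}(I_m)\le4q+24$. This survives averaging over the public randomness, so some instance has ratio at most $(4q+24)/M$. ∎

The hard instances of [7] have repeated values, but the gap does not depend on this. If $b$ is replaced by another filler, the receiver's guarantee of $\mu$ forces $\Pr[a\text{ hired}]\le1/n+n^{-2}$. A persuasive mechanism behaves identically in $I_1$ until $b$ arrives. After $b$ leaves, the same argument bounds the probability by $1/r+n^{-2}$ if $a$ remains, which averages to $O(1/n)$. So persuasive mechanisms have ratio $O(1/n)$ on instances with distinct values as well.

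## 4 Multiple Positions

Let $k_0$ be a large constant. If $k>n/k_0$, then Silent has ratio $1/k_0$.

If $k<k_0$, run the mechanism of Section 3 and fall silent after the first hire. No hire is forced in the window, so by Lemma 2.1 the receiver faces the one-position problem. If $x$ is feasible in (1), then $x/k$ is feasible for one position. The ratio is therefore $\Omega(1/k_0)$.

It remains to prove the following.

**Theorem 4.1.** *For $k_0\le k\le n/k_0$, some mechanism with the two signals FLAG and NOT has ratio $\Omega(1)$.*

We choose constants afresh, in this order: $\varphi=1/20$, a large $K$, a small $\eta$, then $\varepsilon=\varphi\eta/(100K)$, and finally a large $k_0$. The mechanism picks uniformly among Silent and two mechanisms called Budget and Query.

### 4.1 Sampling and Selling

Let $S_1$ and $S_2$ be the candidates with times in $[0,\frac14)$ and $[\frac14,\frac12)$. We stay silent if $|S_1|<k$ or $S_2$ is empty. Let $\tau$ be the $k$-th largest receiver value in $S_1$. In this section,
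$$h_i=\max\{\tau-\rho_i,0\},\qquad W_i=\max\{\rho_i-\tau,0\}+\tfrac kn h_i .$$
Put $N'=N\setminus S_1$, $T=\{i\in N':\rho_i>\tau\}$ and $B=W(N')$. Call $S_1$ *good* if $\big||S_1|-n/4\big|\le n/100$, between $3k$ and $5k$ candidates exceed $\tau$, and $B\ge W(N)/4$. In that case $2k\le|T|\le5k$.

**Lemma 4.2.** *For each $a$, with probability $\Omega(1)$ the set $S_1$ is good and omits $a$.*

*Proof.* Condition on $a\notin S_1$. By Chebyshev's inequality, the first two conditions fail with probability $O(1/k)$. Condition also on the candidate that defines $\tau$, with between $3k$ and $5k$ candidates above it. This candidate has weight $0$. Every other candidate lies in $N'$ with probability at least $1/2$, since only $k-1$ of those above $\tau$ are sampled. So $\mathbb E[B]\ge W(N)/2$. As $B\le W(N)$, we get $\Pr[B\ge W(N)/4]\ge1/3$. ∎

Fix an optimal solution $x^*$ of (1). By the lemma, it suffices to earn $\Omega(\sum_{N'}x_i^*\xi_i)$ for every good $S_1$. We fix such a set from now on. Subtracting $k\tau$ from the receiver's constraint in (1) gives $\sum_ix_i^*h_i\le W(N)\le4B$.

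For a *budget* $y$ and $i\in N'\setminus T$, put
$$c_i=\max\{1/k,\ h_i/y\},\qquad\pi_i=\min\{1,1/c_i\},\qquad z_i=\pi_ic_i\le1 .$$
Order $N'\setminus T$ by decreasing $\xi_i/c_i$, breaking ties by $\xi_i$. Call $i$ *eligible* if its predecessors in $S_2$ have total $z$-value below $1$. Let $Z$ be the total $z$-value of the eligible candidates. Let $P$ be the set of candidates whose predecessors in all of $N'\setminus T$ have total $z$-value below $1$. Every member of $P$ is eligible. For $i\in T$, put $\pi_i=1$.

**Lemma 4.3.** *If $y\ge B/2$, then $\sum_{T\cup P}\pi_i\xi_i\ge\frac19\sum_{N'}x_i^*\xi_i$. Moreover, $\mathbb E[Z]\le6$.*

*Proof.* We have $\sum_{N'\setminus T}x_i^*c_i\le1+4B/y\le9$. The greedy solution of the fractional knapsack problem with sizes $c_i$ and capacity $1$ is optimal. It uses only members of $P$, each to an extent of at most $\pi_i$. This gives the first claim.

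For the second, scan the candidates in order. Eligibility is determined by the predecessors, and each candidate lies in $S_2$ independently with probability $1/3$. The eligible members of $S_2$ have total $z$-value below $2$, so $\mathbb E[Z]/3\le2$. ∎

It therefore suffices to choose one $y\in[B/2,2B]$ and to get each $a\in T\cup P$ hired with probability $\Omega(\pi_a)$.

The *selling rule* flags each member of $T$ with probability $\varphi$, and each eligible $i$ with probability $\varepsilon\pi_i$. The mechanism falls silent for good after $k-2$ flags. It also does so when $\mathcal R$ hires on NOT, except for one hire in Query described below.

Hiring on a flag does not affect later signals, and it never uses up the last open position. So in a round with $\Gamma(\mathrm{FLAG})>0$, the receiver hires if and only if she sees FLAG.

**Lemma 4.4.** *Suppose $y\le2B$ and $Z\le K$. The cap of $k-2$ flags is reached with probability $O(1/k)$. In a round in which the selling rule is in force and $|T\cap R|\ge k/4$,*
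$$\Gamma(\mathrm{FLAG})\ge\tfrac\varphi4W(R)-2\varepsilon KB .$$
*Both claims remain true if some eligible candidates are never flagged.*

*Proof.* We have $\pi_i\le kz_i$ and $\pi_ih_i\le yz_i$. So the flag probabilities sum to at most $5k\varphi+\varepsilon Kk\le k/3$, and Chebyshev's inequality gives the first claim.

Let $U^+=\sum_{T\cap R}(\rho_i-\tau)$, $U^-=\sum_Rh_i$ and $X=X(\mathrm{FLAG})$. Then $\frac{\varphi k}{4n}\le X/r\le\varphi/2$, and
$$\Gamma(\mathrm{FLAG})\ \ge\ \varphi U^+-\varepsilon Ky+\frac Xr(U^--U^+)\ \ge\ \frac\varphi4\Big(U^++\frac knU^-\Big)-2\varepsilon KB. \qquad ∎$$

For a target $a$, we will use the following *standard conditions*:

- $a$ has time in $[0.55,0.6)$ and arrives in the window after its first $L$ rounds;
- at least $k/2$ members of $T$ are late;
- $Z\le K$;
- the cap is not reached before $a$ arrives.

The time of $a$ lies in the stated interval with probability $1/15$. The other requirements fail with total probability at most $6/K+O(1/k)$. None of them involves the coin that decides whether $a$ is flagged.

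### 4.2 No Dominant Candidate

The *Budget mechanism* publicly guesses a uniformly random power of two in $[W(S_2),\,6W(S_2)/\eta]$. It runs the selling rule with this budget.

**Lemma 4.5.** *Suppose $W_i<(1-\eta)B$ for all $i\in N'$, and let $y=2^{\lceil\log B\rceil}$. Then Budget gets each $a\in T\cup P$ hired with probability $\Omega(\pi_a)$.*

*Proof.* Split $N'$ into $G_1$ and $G_2\ni a$, each of weight at least $\eta B$. For one of the parts, take a single candidate of weight at least $\eta B$ if there is one, and otherwise add candidates until the weight reaches $\eta B$.

With probability at least $1/9$, independently of the time of $a$, a third of the weight of $G_1$ lies in $S_2$ and a third of the weight of $G_2\setminus\{a\}$ is late. For large $K$ and $k_0$, this and the standard conditions hold together with probability $\Omega(1)$.

Then $W(S_2)\in[\eta B/3,B]$, so the guess equals $y$ with probability $\Omega(1)$. Up to the arrival of $a$ we have $W(R)\ge\eta B/3$, so $\Gamma(\mathrm{FLAG})>0$ by Lemma 4.4. Hence $a$ is hired whenever it is flagged. ∎

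### 4.3 A Dominant Candidate

Now suppose $W_o\ge(1-\eta)B$ for some $o\in N'$. Let $\kappa=\lceil\log W_o\rceil$ and $y=2^\kappa$.

> **Query mechanism.** Let $\omega$ be the largest weight in $S_2$.
> 1. The first $L$ window rounds are silent and are numbered modulo $L$. The receiver's first hire in these rounds *reports* the number $m$ of its round. Without a report, the mechanism stays silent. With a report, the remaining window rounds are *selling rounds*.
> 2. Call $i$ an *auditor* if $W_i>\omega$ and $\chi(\lceil\log W_i\rceil)=1$. If $m\equiv\lceil\log W_i\rceil \pmod L$, an auditor is flagged with probability $\varphi$ if it lies in $T$, and never otherwise. For any other $m$, it is never flagged if it lies in $T$, and always otherwise.
> 3. Every other $i$ is treated by the selling rule, with the following budget. Let $v=\max\{W_i,\omega\}$. A public fair coin chooses between $\infty$ and the unique $2^j$ with $j\equiv m \pmod L$ and $\lceil\log v\rceil\le j<\lceil\log v\rceil+L$. One coin serves all $i$ with $W_i>\omega$, and a second coin serves the rest.

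**Lemma 4.6.** *Silent or Query gets each $a\in T\cup P$ hired with probability $\Omega(\pi_a)$.*

*Proof.* If $a=o\notin T$, then $\pi_a\le y/h_o\le2k/n$ and Silent suffices. We exclude this case.

*The good event.* We require the standard conditions, and that the heaviest candidate of $N'\setminus\{a,o\}$ lies in $S_2$. We require $\chi(\kappa)=1$. If $a\ne o$, we also require that $o$ is late and that $\chi(\lceil\log W_a\rceil)=0$. Then $o$ is the only auditor.

In step 3, $v$ takes at most two values, both at most $W_o$. Suppose $m\equiv\kappa$. If $\kappa<\lceil\log v\rceil+L$, the finite option equals $y$. Otherwise $y\ge nv$. Then $i$ and all members of $S_2\setminus T$ have size $1/k$ under budget $y$, just as under budget $\infty$.

We require that both coins choose the appropriate option. The whole event has probability $\Omega(1)$. On it, a correct report leads to the selling rule with budget $y$, except that $o$ is never flagged if $o\notin T$.

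It remains to show that $\mathcal R$ reports correctly. Consider a reporting round no later than the correct one, at a history consistent with the good event. She knows that $Z\le K$, that $o\in R$, and that $|T\cap R|\ge k/2$. The reporting hire itself has expected gain $0$.

*Step 1: a correct report gains at least $\varphi B/2000$.* She can report $\kappa$ and then hire on every flag with $\Gamma>0$ in the next $\lfloor n/100\rfloor$ selling rounds. Any given candidate leaves by the end of these rounds with probability at most $1/15$.

By Markov's inequality and Lemma 4.4, in each of these rounds, with probability at least $1/2$, we have $o\in R$ and $|T\cap R|\ge k/4$, and the cap has not been reached. In that case $\Gamma(\mathrm{FLAG})\ge\varphi B/8$, so the round contributes at least $\varphi B/(8n)$. Summing over the rounds gives the claim.

*Step 2: any other behavior gains $O(\eta+1/k)B$.* Without a report the gain is $0$, so suppose the report is wrong. With $U^-=\sum_Rh_i$, a hire of $i$ in a selling round gains at most $\max\{\rho_i-\tau,0\}+5U^-/n$.

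If $o\in T$, or if $o$ has left, then $U^-\le\eta Bn/k$. So all hires of candidates other than $o$ in such rounds gain at most $6\eta B$ in total.

If $o\in T$, it is never flagged. Before the mechanism falls silent, $o$ can therefore be hired only by the single hire on NOT. That hire picks $o$ with conditional probability at most $2/r\le10/n$, and then gains at most $2B$.

If $o\notin T$ and $o$ remains, it is always flagged, and $X(\mathrm{FLAG})/r\le1/10$. Hence
$$\Gamma(\mathrm{FLAG})\ \le\ \eta B-(1-\eta)\frac{Bn}k+\frac1{10}\cdot\frac{Bn}k\ <\ 0 .$$
So hires on flags in these rounds contribute no positive expected gain. The single hire on NOT gains at most $\eta B+5B/k$. This proves the bound.

For small $\eta$ and large $k_0$, the gain in Step 1 exceeds the gain in Step 2. So $\mathcal R$ waits for the correct round and reports in it. Up to the arrival of $a$, we then have $W(R)\ge W_o$, so $\Gamma(\mathrm{FLAG})>0$ in every selling round by Lemma 4.4. Hence $a$ is hired whenever it is flagged. ∎

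*Proof of Theorems 4.1 and 1.1.* For each good $S_1$, Lemma 4.5 or Lemma 4.6 applies, with a budget $y\in[B/2,2B]$ that does not depend on $a$. By Lemma 4.3, the sender earns $\Omega(\sum_{N'}x_i^*\xi_i)$. By Lemma 4.2, this is $\Omega(\mathrm{OPT})$ in expectation, which proves Theorem 4.1. Together with the two cases at the start of this section, it gives Theorem 1.1. ∎

The best constant in Theorem 1.1 remains open, even for one position.

## References

[1] M. Babaioff, N. Immorlica, D. Kempe, R. Kleinberg. A knapsack secretary problem with applications. *APPROX*, 2007.

[2] Y. Babichenko, I. Talgam-Cohen, H. Xu, K. Zabarnyi. Regret-minimizing Bayesian persuasion. arXiv:2105.13870, 2021.

[3] S. Dughmi, H. Xu. Algorithmic Bayesian persuasion. *STOC*, 2016.

[4] E. Dynkin. The optimum choice of the instant for stopping a Markov process. *Soviet Mathematics* 4, 1963.

[5] A. Goldberg, J. Hartline, A. Karlin, M. Saks, A. Wright. Competitive auctions. *Games and Economic Behavior* 55, 2006.

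[6] Y. Guo, E. Shmaya. The interval structure of optimal disclosure. *Econometrica* 87, 2019.

[7] N. Hahn, M. Hoefer, R. Smorodinsky. The secretary recommendation problem. arXiv:1907.04252, 2019; *Games and Economic Behavior* 134, 2022.

[8] N. Hahn, M. Hoefer, R. Smorodinsky. Prophet inequalities for Bayesian persuasion. *IJCAI*, 2020.

[9] E. Kamenica, M. Gentzkow. Bayesian persuasion. *American Economic Review* 101, 2011.

[10] R. Kleinberg. A multiple-choice secretary algorithm with applications to online auctions. *SODA*, 2005.

[11] A. Kolotilin, T. Mylovanov, A. Zapechelnyuk, M. Li. Persuasion of a privately informed receiver. *Econometrica* 85, 2017.

[12] C. Li, T. Lin. Information design with unknown prior. arXiv:2410.05533, 2024.

[13] M. Rosenthal. Data-driven persuasion. arXiv:2507.03203, 2025.

[14] K. Yang, H. Zhang. Computational aspects of Bayesian persuasion under approximate best response. arXiv:2402.07426, 2024.

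[15] Y. Zu, K. Iyer, H. Xu. Learning to persuade on the fly: Robustness against ignorance. *EC*, 2021.
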